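# Twins and 2-cutsets without short odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Bourneuf, Duron, Geniet, Thomassé and Trotignon constructed a hereditary class of triangle-free graphs of unbounded chromatic number in which every non-trivial graph has non-adjacent twins or an edgeless cutset of size at most two. We show that, for every $g$, "triangle-free" can be replaced by "every induced cycle has length 4 or more than $g$". The exception for length 4 is necessary. The examples can be chosen edge-critical. Alternatively, they can be chosen $k$-colourable with independence ratio arbitrarily close to $1/k$. The latter follows from a sparse incomparability theorem inside this class.

## 1. Introduction

Graphs are finite and simple, and may be empty. To *duplicate* a vertex is to add a non-adjacent twin of it. For $s\in\{1,2\}$, let $\mathcal C_s$ be the smallest class that contains the graphs on at most two vertices and is closed under:

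- duplicating a vertex;
- gluing two graphs along a stable set of size at most $s$, possibly empty.

Both classes are hereditary and triangle-free. Every graph in $\mathcal C_2$ with at least three vertices has non-adjacent twins or a stable cutset of size at most two.

An induced cycle containing two non-adjacent twins has length 4, and no cycle crosses a cutvertex. So all induced cycles of graphs in $\mathcal C_1$ have length 4, and these graphs are bipartite.

### Previous results

Chudnovsky, Penev, Scott and Trotignon [2] proved that substitution preserves $\chi$-boundedness, and so does gluing along a bounded number of vertices. They asked whether the two operations together preserve it.

Bonnet et al. [1] answered no. Their *twincut graphs* $G_1,G_2,\dots$ lie in $\mathcal C_2$, are edge-critical, and satisfy $\chi(G_k)=k$. We write $\mathcal T\subseteq\mathcal C_2$ for the class of induced subgraphs of twincut graphs.

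To my knowledge, [1] is the strongest previous result of this kind. Its graphs have odd girth 5 for $k\ge3$. I know of no earlier proof that even the $C_5$-free graphs in $\mathcal C_2$ have unbounded chromatic number.

Recent work [10] finds subgraphs of large odd girth and large chromatic number in graphs of sufficiently large chromatic number. Those subgraphs need not be induced, so this does not apply here. Deleting edges destroys twins: $\mathcal C_2$ contains $K_{4,4}$ but not the cube.

### New results

Call a graph *$g$-locally $\mathcal C_1$* if all its induced subgraphs on at most $g$ vertices lie in $\mathcal C_1$. In such a graph every induced cycle has length 4 or more than $g$. In particular, its odd girth exceeds $g$. The property is preserved by induced subgraphs, disjoint unions and duplication.

**Theorem 1.** *For all $k\ge2$ and $g\ge3$, the class $\mathcal T$ contains an edge-critical $k$-chromatic graph that is $g$-locally $\mathcal C_1$.*

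*Hence, for every $g$, there is a hereditary class of unbounded chromatic number in which every induced cycle has length 4 or more than $g$, and every graph on at least three vertices has non-adjacent twins or an edgeless cutset of size at most two.*

Such graphs can also imitate the colouring behaviour of an arbitrary graph. Write $G\to H$ if there is a homomorphism from $G$ to $H$, and write $\chi_f$ for the fractional chromatic number.

**Theorem 2.** *For every non-empty graph $H$, all integers $g,n\ge3$ and every $\varepsilon>0$, there is a $g$-locally $\mathcal C_1$ graph $G\in\mathcal T$ such that:*

1. *$G\to H$;*
2. *for every graph $K$ on at most $n$ vertices, $G\to K$ if and only if $H\to K$;*
3. *$\chi_f(G)>\chi_f(H)-\varepsilon$.*

For graphs $G$ of large girth, with no structural restriction, items 1 and 2 form the sparse incomparability lemma of Nešetřil–Rödl and Nešetřil–Zhu [7, 8].

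The next theorem shows that 4-cycles cannot be avoided, even with larger cutsets and arbitrary substitutions.

**Theorem 3.** *Let $s,t\ge1$, and let $\mathcal B$ be a hereditary class that is $\chi$-bounded by a non-decreasing function $f:\mathbb N\to\mathbb N$. Let $G$ be an induced subgraph of a graph in the closure of $\mathcal B$ under substitution and gluing along at most $s$ vertices. If $G$ has clique number $\omega$ and no induced $K_{t,t}$, then*
$$\chi(G)\le 7\binom{\omega+t-1}{t-1}\bigl(f(\omega)+s+2\bigr).$$

This settles the question of [2] for every finite set of excluded cycle lengths.

**Corollary 4.** *For a finite set $L$ of integers at least 3, the following are equivalent.*

- *(a) For every $s$ and every hereditary $\chi$-bounded class, the graphs with no induced cycle of length in $L$ in its closure under substitution and gluing along at most $s$ vertices form a $\chi$-bounded class.*
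- *(b) The graphs in $\mathcal C_2$ with no induced cycle of length in $L$ have bounded chromatic number.*
- *(c) $4\in L$.*

*Proof.* Statement (a) implies (b) because $\mathcal C_2$ is triangle-free. Statement (b) implies (c) by Theorem 1. Statement (c) implies (a) by Theorem 3 with $t=2$. ∎

**Corollary 5.** *For all $k\ge2$, $g\ge3$ and $\varepsilon>0$, there is a non-empty $k$-colourable, $g$-locally $\mathcal C_1$ graph $G\in\mathcal C_2$ with $\alpha(G)\le(1/k+\varepsilon)|V(G)|$.*

*Proof.* Theorem 2 with $H=K_k$ gives a $k$-colourable graph $G'$ with $1/\chi_f(G')\le 1/k+\varepsilon$. By linear programming duality, $G'$ has non-negative integer vertex weights, not all zero, such that every stable set has at most a $1/\chi_f(G')$ fraction of the total weight. Replace each vertex by as many twins as its weight. ∎

Abrishami et al. [9] proved that Burling graphs form a minimal hereditary class of unbounded chromatic number. Theorem 1 shows that $\mathcal T$ is not minimal. Large chromatic number in $\mathcal T$ does not even force a non-bipartite subgraph of bounded size.

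### Method

As in [1], we force more and more colours onto sets of vertices that become twins after cutting. The new step is to nest many copies of the previous stage, each separated from the rest by such a set in the copy above it. Copies that are far apart in the nesting can then be linked using only 2-cutsets.

We choose the links using the augmented trees of Alon, Kostochka, Reiniger, West and Zhu [3], and we borrow their idea of following a colouring down a tree. Placing copies of a graph on the edges of a hypergraph goes back to Descartes [11]. A related game is used by Pettie, Tardos and Walczak [12] to study non-induced subgraphs of Burling graphs.

Fix $g\ge3$ throughout Sections 2–5.

## 2. Fans

Let $R$ be a graph with root $z$, and let $p$ be a set of vertices of another graph. To *plug $R$ into $p$* is to add a disjoint copy of $R-z$ and join every vertex of $p$ to every vertex of the copy of $N_R(z)$.

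Let $D$ be a graph and let $x_1,\dots,x_m$, with $m\ge0$, be vertices at pairwise distance at least $g$ in $D$. Let $R_1,\dots,R_m$ be rooted graphs. A *fan* over $D$ with *blades* $R_1,\dots,R_m$ is a rooted graph obtained from $D$ as follows:

1. Add a new vertex $v$, the root.
2. Add any number of new pendant vertices, adjacent only to $v$.
3. Plug $R_i$ into $\{v,x_i\}$ for each $i$.

Let $\mathcal T_g$, a class of graphs, and $\mathcal R_g$, a class of rooted graphs, be the smallest classes such that:

- $\mathcal T_g$ contains the empty graph and the underlying graph of every member of $\mathcal R_g$;
- $\mathcal T_g$ is closed under disjoint unions and induced subgraphs;
- $\mathcal R_g$ contains every fan over a graph of $\mathcal T_g$ with blades in $\mathcal R_g$.

Fans over the empty graph show that the rooted graphs $K_1$ and $K_2$ are in $\mathcal R_g$.

**Lemma 6.** *Every graph in $\mathcal T_g$ is $g$-locally $\mathcal C_1$.*

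*Proof.* By induction, it suffices to consider a fan $G$ for which $D$ and all blades have the property. Let $R_i'$ be the subgraph induced by $v$, $x_i$ and the vertices added when plugging $R_i$. This is $R_i$ with its root duplicated, so it has the property too.

The edges of $G$ are partitioned into *parts*: $D$, the graphs $R_i'$, and the pendant edges. In $G-v$, each $R_i'-v$ is attached to the rest only at $x_i$. So a cycle avoiding $v$ lies in one part.

Now consider a cycle through $v$, with its two edges at $v$ in $R_i'$ and $R_j'$. If $i=j$, the cycle lies in $R_i'$. If $i\ne j$, it contains an $x_i$–$x_j$ path of $D$, so its length exceeds $g$.

Let $J$ be an induced subgraph on at most $g$ vertices. Every cycle of $J$ lies in one part, and hence so does every block of $J$. Thus all blocks of $J$ are in $\mathcal C_1$, and so $J\in\mathcal C_1$. ∎

We recall the definition from [1]. The graph $G_1$ is $K_1$. For $n\ge2$, take a rooted tree $T_n$ with levels $1,\dots,n-1$, in which each node at level $i<n-1$ has $|V(G_{i+1})|$ children. Put a copy of $G_{i+1}$ on these children. For each root-to-leaf path, add a *branch vertex* adjacent to exactly the nodes of that path. The result is $G_n$. The edges of $T_n$ are not edges of $G_n$.

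**Lemma 7.** $\mathcal T_g\subseteq\mathcal T$.

*Proof.* The last level of $T_{n+1}$ induces a disjoint union of copies of $G_n$, with at least two copies when $n\ge3$. So $\mathcal T$ is closed under disjoint unions, and each of its members is an induced subgraph of $G_n$ for all large $n$.

For a node $a$ of $T_n$, let $G_n(a)$ be the subgraph induced by $a$, its descendants, and the branch vertices of the paths through $a$. Call a rooted graph *embeddable* if there is $N$ with the following property: whenever $a$ is at a level $i$ with $i\ge N$ and $n-i\ge N$, the graph has an induced embedding in $G_n(a)$ sending its root to $a$.

By induction, it suffices to show that a fan over $D\in\mathcal T$ with embeddable blades is embeddable. Suppose the fan has $\ell$ pendant vertices. Choose $N\ge2$ larger than the constants of all blades, and so large that $G_{N+1}$ contains an induced copy of $D$ and $\ell$ further vertices. Given $a$ as above:

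- send $v$ to $a$;
- embed $D$ in the children of $a$;
- embed each $R_j$ in $G_n(x_j)$, with its root at $x_j$;
- send the pendant vertices to branch vertices through $\ell$ unused children of $a$.

For a child $x$ of $a$, the neighbours of $a$ in $G_n(x)$ are exactly the branch vertices of $G_n(x)$. These are also exactly the neighbours of $x$ there. For distinct children $x,x'$, the only possible edge between $G_n(x)$ and $G_n(x')$ is $xx'$. So the embedding is induced. ∎

It therefore suffices to find the graphs of Theorems 1 and 2 in $\mathcal T_g$.

## 3. The nesting construction

We use the following result.

**Theorem A** ([3, Theorem 1.3]). *For all positive integers $d,r,h$, there is a complete $d$-ary rooted tree in which each leaf can be joined by new edges to $r$ of its proper ancestors so that the resulting graph has girth at least $h$.*

Call a hypergraph *sparse* if its bipartite vertex–edge incidence graph has no cycle of length at most $g+1$. A graph of girth greater than $g$ is a sparse hypergraph.

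**Lemma 8.** *Let $P$ be a sparse hypergraph with at least one vertex, and let $d\ge1$. There are a complete $d$-ary tree $T$ and, for each leaf $\lambda$, a copy $P_\lambda$ of $P$ on proper ancestors of $\lambda$, such that the family of all edges of all the $P_\lambda$ is sparse.*

For an edge $e$ of $P_\lambda$, we write $\lambda(e)=\lambda$.

*Proof.* Apply Theorem A with $r=|V(P)|$ and $h=g+2$. Put $P_\lambda$ on the $r$ ancestors joined to $\lambda$.

Suppose that $u_1e_1u_2e_2\cdots u_me_mu_1$ is a cycle of the incidence graph with $2m\le g+1$. Since $P$ is sparse, the leaves $\lambda(e_i)$ are not all equal. We may assume that $\lambda(e_1)\ne\lambda(e_m)$. Then
$$\lambda(e_1)\,u_2\,\lambda(e_2)\cdots u_m\,\lambda(e_m)$$
is a walk in the augmented tree that avoids $u_1$ and joins two distinct neighbours of $u_1$. This gives a cycle of length at most $2m$, a contradiction. ∎

A *ported graph* is a graph with a non-empty finite indexed family of vertex sets, called *ports*. It is *safe* if every way of plugging one member of $\mathcal R_g$ into each port gives a graph in $\mathcal T_g$.

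Let $F_0$ be the empty graph with one empty port. It is safe because $\mathcal T_g$ is hereditary.

Let $F$ be a ported graph with $d$ ports, and let $P$ be a sparse hypergraph. Take $T$ and the copies $P_\lambda$ from Lemma 8. For each internal node $u$ of $T$, take a disjoint copy $F^u$ of $F$, and match its $d$ ports with the $d$ children of $u$. For an edge $e$ and a node $u\in e$, let $p(u,e)$ be the port of $F^u$ matched with the child of $u$ on the path to $\lambda(e)$.

Following chosen ports downwards from the root gives the following fact.

> **Selection principle.** If one port is chosen in each $F^u$, then there is a leaf $\lambda$ such that $p(u,e)$ is the chosen port of $F^u$ for every edge $e$ of $P_\lambda$ and every $u\in e$.

Let $\mathcal E$ be a non-empty subfamily of the edges of the $P_\lambda$. We define two kinds of *extension* of $F$. Both start from the disjoint union of the $F^u$, and in both only the new ports are kept.

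**Type A.** Here $P$ is a graph. For each $e=uw\in\mathcal E$, with $u$ the upper end (the ancestor) and $w$ the lower end, add a vertex $x_e$ adjacent to exactly $p(w,e)$. Create the new port $p(u,e)\cup\{x_e\}$.

**Type B.** Here a graph $D\in\mathcal T_g$ is given. For each $e\in\mathcal E$, add a disjoint copy $D_e$ of $D$, with no edges to the rest. For each $u\in e$, choose a vertex $x_{u,e}$ of $D_e$, with repetitions allowed. Create the new port $p(u,e)\cup\{x_{u,e}\}$.

**Lemma 9.** *Every extension of a safe ported graph is safe.*

*Proof.* In type A, let $D_e$ be the one-vertex graph on $x_e$, and put $x_{u,e}=x_e$ for the upper end $u$ of $e$. In both types, the new ports now have the form $p(u,e)\cup\{x_{u,e}\}$ with $x_{u,e}\in V(D_e)$.

Plug a graph $R_{u,e}\in\mathcal R_g$ into each new port, and call the result $W$. Let $Q_{u,e}$ be the plugged copy of $R_{u,e}$ minus its root. Partition $W$ into *pieces*, each with a *home* in $T$:

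- $F^u$ and $Q_{u,e}$ have home $u$;
- $D_e$ has as its home the lower end of $e$ in type A, and $\lambda(e)$ in type B.

If $(u,e)$ indexes a new port, then the home of $D_e$ lies strictly below $u$ on the path to $\lambda(e)$. The only edges between distinct pieces are:

- (i) the edges from $Q_{u,e}$ to $p(u,e)\cup\{x_{u,e}\}$;
- (ii) in type A, the edges from $x_e$ to $p(w,e)$, where $w$ is the lower end of $e$.

Let $W_u$ be the subgraph induced by the pieces whose home is $u$ or a descendant of $u$. We prove $W_u\in\mathcal T_g$ by induction from the leaves. At the root, this is the lemma.

If $u$ is a leaf, then $W_u$ is empty or a disjoint union of copies of $D$.

Let $u$ be internal, let $c$ be a child of $u$, and let $p$ be the port of $F^u$ matched with $c$. Let $\mathcal E_c$ consist of the edges $e\in\mathcal E$ that contain $u$ and have $\lambda(e)$ equal to or below $c$. Define a rooted graph $R_c$ from $W_c$ as follows:

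1. Add a root $v$.
2. In type A, add $x_e$ as a pendant vertex at $v$ for each $e\in\mathcal E_c$ with lower end $u$.
3. Plug $R_{u,e}$ into $\{v,x_{u,e}\}$ for each $e\in\mathcal E_c$ such that $(u,e)$ indexes a new port. The vertex $x_{u,e}$ lies in $W_c$.

The graphs $R_c-v$, over all children $c$, partition the vertices of $W_u$ outside $F^u$. Pieces $Q_{u',e}$ with $u'$ above $u$ are absent from $W_u$. So by (i) and (ii), $W_u$ is exactly the graph obtained from $F^u$ by plugging each $R_c$ into the port matched with $c$.

Since $F$ is safe, it remains to show that $R_c\in\mathcal R_g$. By induction $W_c\in\mathcal T_g$, so we only need to check that the vertices $x_{u,e}$ in step 3 are at pairwise distance at least $g$ in $W_c$.

Let $\Gamma$ be the incidence graph of $\mathcal E$, viewed as a hypergraph on the internal nodes of $T$. Map each piece $F^w$ to $w$, and each piece $D_e$ or $Q_{w,e}$ to $e$. By (i) and (ii), adjacent vertices of $W$ map to equal or adjacent vertices of $\Gamma$. No vertex of $W_c$ maps to $u$.

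So for $e\ne e'$, a path of length $\ell$ from $x_{u,e}$ to $x_{u,e'}$ in $W_c$ yields an $e$–$e'$ path of length at most $\ell$ in $\Gamma-u$. Both $e$ and $e'$ contain $u$, so $\Gamma$ has a cycle of length at most $\ell+2$. Since $\mathcal E$ is sparse, $\ell\ge g$. ∎

## 4. Proof of Theorem 1

In this section, a *colouring* is a proper colouring with colours from $\{1,\dots,k-1\}$. A port is *rainbow* if its vertices have distinct colours.

For $t=0,\dots,k-1$, we construct a safe ported graph $F_t$ whose ports all have size $t$, such that:

- **(P1)** every colouring of $F_t$ has a rainbow port;
- **(P2)** each port is the only rainbow port in some colouring of $F_t$;
- **(P3)** for each edge $f$ of $F_t$, some colouring of $F_t-f$ has no rainbow port.

The graph $F_0$ has these properties.

Suppose $F_t$ is given, with $t\le k-2$. By Erdős's theorem [6], there is a graph $P$ with girth greater than $g$ and $\chi(P)>\binom{k-1}{t}$. Use the setup of Section 3 with $F=F_t$ and this $P$. Let $U$ be the disjoint union of the copies $F^u$. By (P2), $U$ has a colouring.

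Call an edge $e=uw$ of some $P_\lambda$ *tight* in a colouring if $p(u,e)$ and $p(w,e)$ are both rainbow and carry the same set of colours.

Every colouring of $U$ has a tight edge. Indeed, choose a rainbow port in each $F^u$ by (P1), and apply the selection principle to get a leaf $\lambda$. Label each vertex of $P_\lambda$ by the colour set of its chosen port. There are at most $\binom{k-1}{t}<\chi(P)$ labels, so the ends of some edge have the same label.

Let $\mathcal E$ be an inclusion-minimal family of edges such that every colouring of $U$ has a tight edge in $\mathcal E$. This family is non-empty. By minimality:

$$\text{each } e\in\mathcal E \text{ is the only tight edge of } \mathcal E \text{ in some colouring } c_e \text{ of } U. \tag{1}$$

Take the type A extension along $\mathcal E$, and delete every copy $F^u$ for which $u$ lies in no edge of $\mathcal E$. Call the result $F_{t+1}$. Its ports have size $t+1$. It is safe by Lemma 9, because the deleted copies meet no new port and $\mathcal T_g$ is hereditary.

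We next examine how a colouring of $U$, or of $U$ minus an edge, extends to the vertices $x_e$. These vertices are pairwise non-adjacent and have degree $t<k-1$. So each has an available colour, and the choices are independent. Let $e=uw$ have upper end $u$.

- *If $e$ is tight, its new port is rainbow in every extension.* The colour of $x_e$ is absent from $p(w,e)$, and hence from $p(u,e)$.
- *If $e$ is not tight, its new port can be made non-rainbow.* This is clear if $p(u,e)$ is not rainbow. Otherwise some colour of $p(u,e)$ is absent from the $t$-set $p(w,e)$, since $e$ is not tight. Give $x_e$ that colour.

Every colouring of the retained copies extends to $U$, so the first observation gives (P1). The two observations and (1) give (P2). For (P3) there are two cases.

*Case 1: $f=x_ey$, with $y\in p(w,e)$.* Start with $c_e$, and give $x_e$ the colour of $y$. This is proper in $F_{t+1}-f$, because $p(w,e)$ is rainbow. The colour of $y$ also appears on $p(u,e)$, so the new port of $e$ is not rainbow. No other edge of $\mathcal E$ is tight, so all other new ports can be made non-rainbow.

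*Case 2: $f$ lies in a retained copy $F^u$.* Choose $e\in\mathcal E$ containing $u$. Start with $c_e$, and use (P3) for $F_t$ to recolour $F^u-f$ with no rainbow port. Now no edge containing $u$ is tight, and the other edges of $\mathcal E$ remain non-tight. So all new ports can be made non-rainbow.

This completes the construction of the $F_t$.

Let $G$ be obtained by plugging $K_2$ into every port of $F_{k-1}$. This adds, for each port $p$, a vertex $b_p$ with neighbourhood $p$. By safety, $G\in\mathcal T_g$. By (P1), $G$ is not $(k-1)$-colourable.

We claim that $G-f$ is $(k-1)$-colourable for every edge $f$. A vertex $b_p$ has an available colour whenever $p$ is not rainbow. So if $f$ lies in $F_{k-1}$, the claim follows from (P3). If $f=b_py$, take a colouring in which $p$ is the only rainbow port, and give $b_p$ the colour of $y$.

Hence $\chi(G)=k$, and after deleting any isolated vertices $G$ is edge-critical. Lemmas 6 and 7 complete the proof. ∎

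## 5. Proof of Theorem 2

We handle homomorphisms and fractional colourings together, by assigning to each vertex $x$ an event $E_x$ in a finite probability space $(\Omega,\mu)$. For a vertex set $X$, write $E(X)=\bigcup_{x\in X}E_x$.

The main step, Lemma 11, simulates within $\mathcal T_g$ the addition of a vertex with an arbitrary neighbourhood. It needs the following hypergraph.

**Lemma 10.** *Let $Y$ be a non-empty finite set, and let $0<\delta<1$. There are an integer $M\ge1$ and a sparse hypergraph $P$, with each edge $e$ partitioned into a singleton $\{q_e\}$ and $M$-sets $e_y$ $(y\in Y)$, such that the following holds. For any events $A_i$ $(i\in V(P))$ in a finite probability space, some edge $e$ satisfies*
$$\mu\Bigl(\bigcup_{y\in Y}\Bigl(\bigcap_{i\in e_y}A_i\Bigr)\setminus A_{q_e}\Bigr)\le\frac\delta2. \tag{2}$$

*Proof.* Choose $M\ge4|Y|/\delta$. Apply Theorem A with $r=|Y|M+1$, $h=g+2$ and $d\ge1+8/\delta^2$. The sets of ancestors joined to the leaves form a sparse $r$-uniform hypergraph $P$ on the internal nodes. If $P$ has $N$ vertices, it has $m=(d-1)N+1>8N/\delta^2$ edges.

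Partition each edge as required, uniformly at random and independently. For $S\subseteq V(P)$, call $e$ *bad for $S$* if $q_e\notin S$ and $e_y\subseteq S$ for some $y$.

Fix $S$, $e$ and $y$. Conditioned on the set $e_y\cup\{q_e\}$, the element $q_e$ is uniform in that set. So it is the unique element of the set outside $S$ with probability at most $1/(M+1)$. Hence $e$ is bad for $S$ with probability at most $|Y|/(M+1)\le\delta/4$.

By Hoeffding's inequality, the probability that more than $\delta m/2$ edges are bad for $S$ is at most
$$\exp(-\delta^2m/8)<2^{-N}.$$
We can therefore fix the partitions so that, for every $S$, at most $\delta m/2$ edges are bad for $S$.

Given the events $A_i$ and a point $\xi\in\Omega$, put $S(\xi)=\{i:\xi\in A_i\}$. The event in (2) is the event that $e$ is bad for $S(\xi)$. Its measure, averaged over $e$, is at most $\delta/2$. ∎

**Lemma 11.** *Let $D\in\mathcal T_g$, let $\emptyset\ne Y\subseteq V(D)$, and let $0<\delta<1$. There is a graph $G\in\mathcal T_g$ with the following properties.*

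- *$G$ is obtained from a disjoint union of copies of $D$ by adding a stable set $B$ whose vertices are adjacent only to copies of vertices of $Y$.*
- *For any events $(E_x)_{x\in V(G)}$, there are $b\in B$ and one of these copies of $D$, with corresponding copy $Y'$ of $Y$, such that*
$$\mu\bigl(E(Y')\setminus E(N_G(b))\bigr)\le\delta.$$

*Proof.* Take $M$ and $P$ from Lemma 10, and put $\gamma=\delta/(2|Y|M)$.

Starting again from $F_0$, let $F_{t+1}$ be the following type B extension of $F_t$. It uses $D$, $P$, and all edges of all the $P_\lambda$. Write $y^e$ for the copy of $y\in Y$ in $D_e$. Put $x_{u,e}=y^e$ for $u\in e_y$, and let $x_{q_e,e}$ be any one of the vertices $y^e$.

By Lemma 9, each $F_t$ is safe. It is a disjoint union of copies of $D$, and its ports consist of copies of vertices of $Y$.

Given events, call a port $p$ *covering* if $\mu(E(Y')\setminus E(p))\le\delta$ for the copy $Y'$ of $Y$ in some copy of $D$.

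**Claim.** *For any events on $V(F_t)$, some port $p$ is covering or satisfies $\mu(E(p))\ge t\gamma$.*

This is trivial for $t=0$. Assume it holds for $t$, and take events on $V(F_{t+1})$. In each copy $F^u$ of $F_t$, choose a port $p_u$ as in the claim, and put $A_u=E(p_u)$. The selection principle gives a leaf $\lambda$. Lemma 10 then gives an edge $e$ of $P_\lambda$ satisfying (2). For every $u\in e$, the set $p_u\cup\{x_{u,e}\}$ is a port of $F_{t+1}$.

If some $p_u$ with $u\in e$ is covering, then so is $p_u\cup\{x_{u,e}\}$. So assume $\mu(A_u)\ge t\gamma$ for all $u\in e$.

If $\mu(E_{y^e}\setminus A_u)\ge\gamma$ for some $y\in Y$ and $u\in e_y$, then the port $p=p_u\cup\{y^e\}$ satisfies $\mu(E(p))\ge(t+1)\gamma$. So assume that all these $|Y|M$ differences have measure less than $\gamma$.

A point of $E_{y^e}\setminus A_{q_e}$ either lies in one of these differences, or lies in every $A_u$ with $u\in e_y$. By (2),
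$$\mu\Bigl(\bigcup_{y\in Y}E_{y^e}\setminus A_{q_e}\Bigr)\le|Y|M\gamma+\frac\delta2=\delta.$$
So $p_{q_e}\cup\{x_{q_e,e}\}$ is covering. This proves the claim.

Choose $t>1/\gamma$. Then $F_t$ has a covering port for every choice of events. Plugging $K_2$ into each port of $F_t$ gives the required graph $G$. ∎

**Lemma 12.** *Let $H$ be a graph on $\{1,\dots,h\}$ with $h\ge1$, and let $0<\delta<1$. There are $G\in\mathcal T_g$ and a surjective homomorphism $\pi:G\to H$ with the following property. For any events $(E_x)_{x\in V(G)}$, there are vertices $x_i\in\pi^{-1}(i)$ such that*
$$\mu\bigl(E_{x_i}\setminus E(N_G(x_j))\bigr)\le\delta\qquad\text{for every edge } ij \text{ of } H \text{ with } i<j. \tag{3}$$

*Proof.* We use induction on $h$. For $h=1$, take $K_1$.

For $h>1$, let $D$ and $\pi'$ be given by induction for $H-h$. If $h$ is isolated in $H$, add an isolated vertex to $D$ and map it to $h$.

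Otherwise, apply Lemma 11 to $D$ and $Y=\pi'^{-1}(N_H(h))$. Map each copy of $D$ by $\pi'$, and map $B$ to $h$. This is a surjective homomorphism.

Given events, Lemma 11 provides a vertex $b$ and a copy of $D$. Choose $x_1,\dots,x_{h-1}$ in that copy by induction, and put $x_h=b$. For $j<h$, inequality (3) holds by induction, since neighbourhoods only grow. For $j=h$, it holds because $x_i\in Y'$. ∎

*Proof of Theorem 2.* Let $V(H)=\{1,\dots,h\}$, and take $G$ from Lemma 12 with a sufficiently small $\delta<1/n$. By Lemmas 6 and 7, $G$ lies in $\mathcal T$ and is $g$-locally $\mathcal C_1$. Item 1 holds by construction.

For item 2, $H\to K$ implies $G\to K$ by composition. Conversely, let $c:G\to K$ be a homomorphism with $|V(K)|\le n$. Give $V(K)$ the uniform measure, and put $E_x=\{c(x)\}$. Since $\delta<1/n$, the set differences in (3) are empty. So for each edge $ij$ of $H$ with $i<j$, some neighbour of $x_j$ has the same image as $x_i$. Hence $c(x_i)c(x_j)$ is an edge of $K$, and $i\mapsto c(x_i)$ is a homomorphism from $H$ to $K$.

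For item 3, recall that $1/\chi_f(G)$ is the largest $\beta$ for which the vertices can be assigned events of measure at least $\beta$, with adjacent vertices receiving disjoint events. Take such an assignment, and take the $x_i$ from Lemma 12. Since $E_{x_j}$ is disjoint from $E(N_G(x_j))$, inequality (3) gives $\mu(E_{x_i}\cap E_{x_j})\le\delta$ for every edge $ij$ of $H$. The events
$$E_i'=E_{x_i}\setminus\bigcup_{j\in N_H(i)}E_{x_j}$$
are disjoint on the edges of $H$ and have measure at least $1/\chi_f(G)-h\delta$. Therefore
$$\frac1{\chi_f(G)}\le\frac1{\chi_f(H)}+h\delta .$$
This gives item 3 when $\delta$ is small enough in terms of $H$ and $\varepsilon$. ∎

## 6. Proof of Theorem 3

A *module* is a vertex set to which every other vertex is complete or anticomplete. A graph is *prime* if each of its modules has at most one vertex or is the whole vertex set. We use two known results.

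- **Girão and Narayanan [4, Theorem 1.1].** A graph with chromatic number greater than $7m$ has a subgraph whose connectivity and chromatic number are both at least $m$. Adding edges preserves both properties, so the subgraph can be taken induced.
- **Gallai [5].** If a graph on at least two vertices and its complement are both connected, then its maximal proper modules partition its vertex set. Choosing one vertex from each gives a prime induced subgraph.

Put
$$\tau=\binom{\omega+t-1}{t-1},\qquad c=f(\omega)+s,\qquad m=\tau(c+2).$$
By the Erdős–Szekeres bound on Ramsey numbers, any $\tau$ vertices of $G$ include a stable set of size $t$. So $G$ has no $K_{\tau,\tau}$ subgraph.

Suppose that $\chi(G)>7m$. Let $J$ be an $m$-connected induced subgraph with $\chi(J)\ge m$. Then $|V(J)|\ge3\tau$.

Consider the components of the complement of $J$. Any union of them is complete in $J$ to the remaining vertices. So it contains fewer than $\tau$ vertices or omits fewer than $\tau$. If every component had fewer than $\tau$ vertices, some union would have between $\tau$ and $2\tau$ vertices, which is impossible. Hence one component omits fewer than $\tau$ vertices.

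Let $J'$ be the subgraph of $J$ induced by this component. Its complement is connected. Its connectivity and chromatic number both exceed $\tau(c+1)$.

Let $X$ be a maximal proper module of $J'$. Since the complement of $J'$ is connected, some vertex outside $X$ is anticomplete to $X$. So the vertices complete to $X$ form a cutset, and there are at least $\tau$ of them. Hence $|X|<\tau$.

Let $Q$ be the prime induced subgraph of $J'$ given by Gallai's theorem. Each vertex of $Q$ represents fewer than $\tau$ vertices of $J'$. So $\chi(J')\le\tau\chi(Q)$, and a cutset of $Q$ of size $j$ gives a cutset of $J'$ of size at most $\tau j$. It follows that $\chi(Q)>f(\omega)$ and that $Q$ has no cutset of size at most $s$.

Suppose $Q$ is an induced subgraph of a graph obtained from two graphs by substitution, or by gluing along at most $s$ vertices. Since $Q$ is prime and has no such cutset, it is isomorphic to an induced subgraph of one of the two. By induction on the construction, $Q\in\mathcal B$. Then $\chi(Q)\le f(\omega)$, a contradiction. ∎

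## 7. A remaining question

For which graphs $F$ do the $F$-free graphs in $\mathcal C_2$ have bounded chromatic number? By Theorem 1, it is necessary that $F\in\mathcal C_1$. By Theorem 3, it is sufficient that $F$ is complete bipartite. This decides the question for cycles. I do not know the answer for general $F$.
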